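\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigraphs}{{\mathcal B}_{n\times n}}
\newcommand{\digraphs}{{\mathcal D}_n}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{The Maximum Readability of Overlap Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{readability} of a digraph is the least length of strings with which it
can be realized as an overlap digraph. Its maximum over digraphs on $n$ vertices
was known to lie between $\Omega(n)$ and $O(2^n)$, and Chikhi, Medvedev,
Milani\v{c} and Raskhodnikova conjectured that it is $\Theta(2^n)$. We prove that
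the maximum is $2^{(1/2+o(1))\,n\log\log n/\log n}$, with logarithms to base $2$,
and that the same formula holds for almost all digraphs. We also determine the
readability of every regular $C_4$-free bipartite graph to within a factor of $4$,
and we show that the Hadamard graphs have readability $2^{n^{1/2+o(1)}}$.
\end{abstract}

\section{Introduction}

A set of strings defines an \emph{overlap digraph}, in which an arc leads from $x$
to $y$ whenever a nonempty proper suffix of $x$ is also a proper prefix of $y$.
Such digraphs are a basic tool in genome assembly. Braga and Meidanis~\cite{BM02}
proved that every digraph arises in this way, but their construction uses strings
of length exponential in the maximum degree. To measure how long the strings have
to be, Chikhi, Medvedev, Milani\v{c} and Raskhodnikova~\cite{CMMR16} defined the
\emph{readability} $r(D)$ of a digraph $D$ as the least $r$ for which $D$ is the
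overlap digraph of a set of strings of length $r$.

Let $r(n)$ be the largest readability of a digraph on $n$ vertices. The
construction of~\cite{BM02} gives $r(n)=O(2^n)$. In the other direction, it was
shown in~\cite{CMMR16} that almost all digraphs have readability
$\Omega(n/\log n)$, and that a family of graphs based on Hadamard codes has
readability $\Omega(n)$. That paper asks whether $r(n)$ is $\Theta(2^n)$ or, for
instance, polynomial. It conjectures the former, and also that the Hadamard graphs
have exponential readability. Later work~\cite{Jov16,CJK18} treats integer
programming formulations, chain graphs, grids and graphs of readability two. To
our knowledge, neither $\Omega(n)$ nor $O(2^n)$ has been improved.

In this paper, we show that readability is neither polynomially bounded nor
exponential. Our main result (Theorem~\ref{thm:main}) is that
\[
  \log r(n)=\frac{n}{2\log n}\,\bigl(\log\log n+O(\log\log\log n)\bigr),
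\]
and that $\log r(D)$ satisfies the same formula for almost all digraphs $D$. As
in~\cite{CMMR16}, we work with an equivalent notion for bipartite graphs. For the
upper bound, we realize the edges in about $n/(2\log n)$ steps, each of which
multiplies the length of the strings by $(\log n)^{1+o(1)}$. For the lower bound,
we show that no labeling is substantially more efficient. In a typical graph, the
edges whose overlap lengths lie within a factor $(\log n)^{1-o(1)}$ of each other
can be described, up to a small error, with about $2n\log n$ bits, while the whole
graph needs $n^2$ bits.

The same tools apply to explicit families. We show that every $\Delta$-regular
$C_4$-free bipartite graph has readability between $2^{\Delta-2}$ and
$2^\Delta-1$. Thus the Braga--Meidanis bound, as a function of the degree, is
optimal up to a constant factor. Finally, we place the readability of the Hadamard
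graphs between $2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt n\log n)}$.

\section{Preliminaries}

\subsubsection*{General definitions and notation.}
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We use the notation
of~\cite{CMMR16}. In particular, $x[i..j]$ is the substring of $x$ in positions $i$
through $j$, and $\pre_i(x)$ and $\suf_i(x)$ are its prefix and suffix of length $i$
(both equal $x$ if $i>|x|$). An \emph{overlap string} of the pair $(x,y)$ is a
nonempty string $z$ that is a suffix of $x$ and a prefix of $y$. If $z$ is such a
string, we say that $x$ \emph{overlaps} $y$ by $|z|$. A \emph{family} of strings may
contain equal strings, which count as different members.

A positive integer $p$ is a \emph{period} of $z$ if $z[i]=z[i+p]$ for
$1\le i\le |z|-p$. If an overlap string $z$ has a period $p<|z|$, then
$\pre_{|z|-p}(z)=\suf_{|z|-p}(z)$ is a shorter overlap string of the same pair. We
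use the theorem of Fine and Wilf~\cite{FW65}: a string of length at least $p+p'$
with periods $p$ and $p'$ has period $\gcd(p,p')$.

The neighborhood of a vertex $v$ is $N(v)$. A \emph{biclique} of a bipartite graph
is a complete bipartite subgraph with both sides nonempty. The graph is
\emph{$K_{d,d}$-free} if no biclique has $d$ vertices on each side. By K\H{o}nig's
theorem, the edges of a bipartite graph of maximum degree $\Delta$ can be
partitioned into $\Delta$ matchings.

\subsubsection*{Readability of bipartite graphs and digraphs.}
Let $G=(V_s,V_p,E)$ be bipartite. An \emph{overlap labeling} of $G$ gives each
vertex $v$ a string $\ell(v)$, over an arbitrary alphabet, so that $u\in V_s$ and
$v\in V_p$ are adjacent exactly when $\ell(u)$ overlaps $\ell(v)$. For an edge
$(u,v)$, we write $\ov_\ell(u,v)$ for the length of the shortest overlap string of
$(\ell(u),\ell(v))$. The \emph{length} of $\ell$ is that of its longest label, and
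the \emph{readability} $r(G)$ is the least length of an overlap labeling. Requiring
labels of equal length makes no difference: one can pad the labels of $V_s$ on the
left with one new character, and those of $V_p$ on the right with another.

We write $\bigraphs$ for the set of bipartite graphs whose parts are two copies of
$[n]$, and $\digraphs$ for the set of digraphs on $[n]$, with loops allowed. Both
sets have $2^{n^2}$ members. ``Almost all'' means a fraction tending to $1$ as
$n\to\infty$. The following result lets us restrict attention to bipartite graphs.

\begin{theorem}[\cite{CMMR16}]\label{thm:psi}
There is a bijection $\psi:\bigraphs\to\digraphs$ such that
$r(G)\le r(\psi(G))\le 2r(G)+1$ for all $G\in\bigraphs$.
\end{theorem}

\section{Graph theoretic structure of labelings}

This section develops our tools. We first build labelings out of bicliques, and
then study the graphs formed by overlaps of comparable length.

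\subsection{Covers by bicliques}

A \emph{layer} of $G$ is a collection of vertex-disjoint bicliques of $G$. Its
\emph{width} is the largest number of vertices in one of these bicliques. Braga and
Meidanis~\cite{BM02} add a matching, that is, a layer of width two, by concatenating
the labels at the two ends of each edge. In~\cite{CMMR16}, this is extended to
bicliques in which the vertices on each side already have equal labels. The next
lemma removes that requirement.

\begin{lemma}\label{lem:layers}
If the edges of $G$ are covered by $R$ layers of width at most $b$, where $b\ge2$,
then $r(G)\le b^R-1$.
\end{lemma}
\begin{proof}
We start with empty labels and add one layer at a time. Suppose that $\ell$ is an
overlap labeling, of length at most $L$, of the graph formed by the layers added so
far. Consider a biclique of the next layer, with sides
$\{u_1,\dots,u_g\}\subseteq V_s$ and $\{v_1,\dots,v_h\}\subseteq V_p$. Take a new
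character $\#$, used for this biclique only, and form
\[
  z=\ell(v_1)\,\#\cdots\#\,\ell(v_h)\,\#\,\ell(u_1)\,\#\cdots\#\,\ell(u_g).
\]
Relabel $v_j$ with the suffix of $z$ that starts with the displayed copy of
$\ell(v_j)$. Relabel $u_i$ with the prefix of $z$ that ends with the displayed copy
of $\ell(u_i)$. Vertices outside the layer keep their labels.

The part of $z$ from $\ell(v_j)$ through $\ell(u_i)$ is an overlap string of the new
labels of $u_i$ and $v_j$. Old overlaps persist, since labels in $V_s$ grow to the
left and labels in $V_p$ grow to the right. Conversely, take an overlap string of
the new labels of $u\in V_s$ and $v\in V_p$. If it contains a new character, then
$u$ and $v$ lie in the same biclique of the layer. Otherwise it is an overlap string
of their old labels. So exactly the edges of the layer have been added. The new
length $L'$ satisfies $L'+1\le b(L+1)$, and the lemma follows by induction.
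\end{proof}

\subsection{$C_4$-free and $K_{d,d}$-free graphs}

When there are no large bicliques, the labels must be long. For $C_4$-free graphs,
we will prove the following.

\begin{theorem}\label{thm:cfour}
A $C_4$-free bipartite graph $G$ of average degree $\bar d>0$ has
$r(G)\ge 2^{\bar d-2}$. In particular, if $G$ is $\Delta$-regular, then
$2^{\Delta-2}\le r(G)\le 2^\Delta-1$.
\end{theorem}

Such graphs exist for every $\Delta\ge1$: delete perfect matchings from the
incidence graph of a large projective plane. Our starting point is the observation
behind the $P_4$-rule of~\cite{CMMR16}.

\begin{lemma}[\cite{CMMR16}]\label{lem:three}
Suppose that $x$ overlaps $y$ by $b$, that $x$ overlaps $y'$ by $a\le b$, and that
$x'$ overlaps $y$ by $c\le b$. If $a+c>b$, then $x'$ overlaps $y'$.
\end{lemma}
\begin{proof}
Let $z=\suf_b(x)=\pre_b(y)$. Then $z[1..c]$ is a suffix of $x'$ and $z[b-a+1..b]$ is
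a prefix of $y'$. Hence $z[b-a+1..c]$ is an overlap string of $(x',y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cfour}]
Let $G$ have $\nu$ vertices, and let $\ell$ be an overlap labeling of length $r(G)$.
Give every vertex the initial value $1$. Scan the edges in nondecreasing order of
$\ov_\ell$, and at each edge $e$ reset the values of both its ends to $\ov_\ell(e)$.
The product of all values never decreases.

Suppose that $e=(u,v)$ is not the first edge scanned at $u$, nor the first at $v$.
Let $(u,v')$ and $(u',v)$ be the preceding edges at these vertices, and let $a,b,c$
be the values of $\ov_\ell$ on $(u,v')$, $e$, $(u',v)$. Since $G$ is $C_4$-free,
$(u',v')$ is not an edge, so $b\ge a+c$ by Lemma~\ref{lem:three}. Scanning $e$
therefore multiplies the product by $b^2/(ac)\ge4$. This applies to all but at most
$\nu$ edges. Hence $r(G)^\nu\ge4^{|E|-\nu}$, which is the lower bound. The upper
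bound is known~\cite{BM02,CMMR16}, and follows from K\H{o}nig's theorem and
Lemma~\ref{lem:layers} with $b=2$.
\end{proof}

For larger forbidden bicliques, we use the following estimate.

\begin{lemma}\label{lem:dyadic}
Let $\ell$ be an overlap labeling of a $K_{d,d}$-free bipartite graph on $\nu$
vertices, and let $L\ge1$. There are at most $(d-1)\nu$ edges $(u,v)$ such that
$\ell(u)$ overlaps $\ell(v)$ by some length in $[L,2L)$.
\end{lemma}
\begin{proof}
Choose such a length for each of these edges, and list the edges in nondecreasing
order of the chosen lengths. Suppose that $(u,v)$ is the $i$th listed edge at $u$
and the $j$th listed edge at $v$. If $(u,v')$ and $(u',v)$ are listed no later than
$(u,v)$, then $u'$ and $v'$ are adjacent by Lemma~\ref{lem:three}. This gives a
biclique with sides of sizes $j$ and $i$, so $\min\{i,j\}\le d-1$. Thus every listed
edge is among the first $d-1$ at one of its ends.
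\end{proof}

\subsection{Marked overlaps}

For the sharp lower bound, we need to control a much wider range of lengths than
$[L,2L)$. We do this by selecting a few positions in each label, so that every
relevant overlap aligns two selected positions. The next lemma is a variant of the
string synchronizing sets of Kempa and Kociumaka~\cite{KK19}. The Appendix contains
a proof of the form we need.

\begin{lemma}\label{lem:markers}
Let $q$ be a positive integer, and let $Z$ be a finite family of strings of total
length $\Lambda$ over a finite alphabet $\Sigma$. There is a set
$\cM\subseteq\Sigma^{4q}$, whose members we call \emph{markers}, such that
\begin{enumerate}[(a)]
\item no marker has a period at most $q$;
\item every string over $\Sigma$ of length at least $5q$ with no period at most $q$
      contains a marker;
\item the members of $Z$ contain at most $6\Lambda/q$ occurrences of markers in total.
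\end{enumerate}
\end{lemma}

Given a set of markers, all of the same positive length, we call a string
\emph{marked} if it contains a marker. We write $x\to y$ if $(x,y)$ has a marked
overlap string. Our main structural lemma says that strings can be merged into
blocks, each represented by a single string, while losing few marked overlaps.

\begin{lemma}\label{lem:blocks}
Let $X$ and $Y$ be finite families of strings. Suppose that the members of $X$
contain at most $\kappa$ occurrences of markers in total, and that at most $P$ pairs
$(x,y)\in X\times Y$ satisfy $x\to y$. Let $t,T$ be positive integers and let
$\theta,\sigma>0$. Then there are at most
\[
  \frac{P}{\theta}+|Y|\Bigl(\frac{\theta}{\sigma T}+\frac1T+\frac1t\Bigr)
\]
pairwise disjoint nonempty \emph{blocks} $B\subseteq Y$, each of size at most $t$,
and for each block $B$ a prefix $y_B$ of one of its members, such that
\begin{enumerate}[(i)]
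\item if $x\in X$ and $x\to y_B$, then $x\to y$ for all $y\in B$;
\item for all but at most $\kappa T+\sigma|Y|$ of the pairs $(x,y)\in X\times Y$
      with $x\to y$, there is a block $B$ with $y\in B$ and $x\to y_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each marked $y\in Y$, write $y=a_yb_y$, where $b_y$ starts at the first
occurrence of a marker in $y$. The marked prefixes of $y$ are exactly the strings
$a_yb$ in which $b$ is a prefix of $b_y$ that begins with a marker. A \emph{split}
of $x\in X$ is a factorization $x=ab$ in which $b$ begins with a marker, so there
are at most $\kappa$ splits in total. The split \emph{matches} a marked $y$ if $a_y$
is a suffix of $a$ and $b$ is a prefix of $b_y$. Then $x\to y$ if and only if some
split of $x$ matches $y$.

Call $y\in Y$ \emph{heavy} if $x\to y$ for more than $\theta$ members $x\in X$. Each
heavy $y$ forms a block $B=\{y\}$ with $y_B=y$. There are at most $P/\theta$ such
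blocks. The other marked members of $Y$ are initially \emph{free}. We process all
splits $x=ab$ in nonincreasing order of $|b|$. As long as the current split matches
at least $T$ free members, we put $T$ of them into a new \emph{chain} $C$, set
$b_C=b$, and declare them no longer free. At most $|Y|/T$ chains are formed.

Consider a chain $C=\{y_1,\dots,y_T\}$, numbered so that $|a_{y_i}|$ is
nonincreasing. The strings $a_{y_i}$ are suffixes of one string, so $a_{y_j}$ is a
suffix of $a_{y_i}$ for $i\le j$. Let
\[
  \hat y_i=a_{y_i}b_C,\qquad S_i=\{x\in X\mid x\to\hat y_i\}.
\]
Since $\hat y_i$ is a prefix of $y_i$, which is not heavy, we have $|S_i|\le\theta$.
A marked prefix $a_{y_i}b'$ of $\hat y_i$ has the suffix $a_{y_j}b'$ for each
$j\ge i$, and this suffix is a marked prefix of $\hat y_j$. Hence
\[
  S_1\subseteq S_2\subseteq\dots\subseteq S_T .
\]
Divide $C$ into at most $\theta/\sigma+1$ intervals according to the value of
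$\lfloor|S_i|/\sigma\rfloor$, and divide these further into intervals of size at
most $t$. This can be done with at most $\theta/\sigma+1+T/t$ intervals, which we
take as blocks. The total number of blocks is then as claimed. For a block $B$ with
first member $y_i$, put $y_B=\hat y_i$. For every $y_j\in B$, we have
$S_i\subseteq S_j$ and $|S_j\setminus S_i|<\sigma$. The inclusion proves~(i).

For (ii), let $x\to y$, where $y$ is not heavy, and fix a split $x=ab$ that matches
$y$. Once a split has been processed, it matches fewer than $T$ free members. So
there are at most $\kappa T$ pairs $(x,y)$ for which $y$ is still free at that time.
For every other pair, $y$ is a member $y_j$ of a chain $C$ with $|b_C|\ge|b|$. Both
$b$ and $b_C$ are prefixes of $b_y$, so $b$ is a prefix of $b_C$, and therefore
$x\in S_j$. If $B$ is the block of $y_j$, then fewer than $\sigma$ members $x$ of
$S_j$ fail to satisfy $x\to y_B$. This accounts for at most $\sigma|Y|$ further pairs.
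\end{proof}

Reversing all strings, including the markers, gives a mirror version of the lemma.
There the blocks $A$ lie in $X$, each is represented by a suffix $x_A$ of one of its
members, and $\kappa$ bounds the occurrences of markers in $Y$.

After both families have been merged, we have to describe the marked overlaps
between the representatives. A rough count suffices for this (see the Appendix for
the proof).

\begin{lemma}\label{lem:count}
Fix a positive integer $m$ and a power of two $M\ge2$, and put $W=144m(\log M+1)$.
Consider all choices of an even integer $q\ge2$, a set of markers of length $4q$
with no period at most $q$, and strings $x_1,\dots,x_m,y_1,\dots,y_m$ of length at
most $5qM$. These choices give at most $(W+1)^{6W}$ different sets
$\{(i,j)\mid x_i\to y_j\}$.
\end{lemma}

\section{Upper and lower bounds on readability}

We now apply these tools, first to our main theorem and then to the Hadamard graphs.

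\begin{theorem}\label{thm:main}
There is a constant $c$ such that, for all sufficiently large $n$, every member $G$
of $\bigraphs$ or $\digraphs$ satisfies
\[
  \log r(G)\le\frac{n}{2\log n}\,(\log\log n+c\log\log\log n).
\]
Moreover, almost all members $G$ of $\bigraphs$, and almost all members $G$ of
$\digraphs$, satisfy
\[
  \log r(G)\ge\frac{n}{2\log n}\,(\log\log n-c\log\log\log n).
\]
\end{theorem}

By Theorem~\ref{thm:psi}, it is enough to treat $\bigraphs$. In the next two
subsections, $n$ is sufficiently large, $\lambda=\lceil\log\log n\rceil$, and all
implied constants are absolute.

\subsection{All graphs have readability at most $2^{(1/2+o(1))n\log\log n/\log n}$}

In view of Lemma~\ref{lem:layers}, we look for a cover by few layers of small
width. Layers of unrestricted width have been studied in complexity theory, where
they are also known as blocky matrices~\cite{PR94,AY22}. Our bicliques come from
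Lupanov's method~\cite{Lup56} of classifying vertices by their neighbors in a group
of about $\log n$ vertices. We save a factor of two by orienting the pairs of groups
in a balanced way, an idea used by Krapivin, Przybocki, Sanhueza-Matamala and
Subercaseaux~\cite{KPSS25} to minimize the number of bicliques at each vertex. Our
additional task is to arrange the bicliques into narrow layers without losing a
constant factor.

\begin{lemma}\label{lem:cover}
The edges of every $G\in\bigraphs$ can be covered by
$(1+O(1/\lambda))\frac{n}{2\log n}$ layers of width $O(\lambda^3\log n)$.
\end{lemma}
\begin{proof}
Put
\[
  b=\lceil\lambda^3\log n\rceil,\qquad k=\lfloor\log(n/b)\rfloor,\qquad
  g=\bigl\lceil\lceil n/2\rceil/k\bigr\rceil,\qquad \alpha=\frac{b}{2\lambda n}.
\]
Then $k=\log n-O(\lambda)$, so $g=(1+O(1/\lambda))\frac{n}{2\log n}$. Split $V_s$
into halves $U_1,U_3$ and $V_p$ into halves $U_2,U_4$, of size at most
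$\lceil n/2\rceil$ each. Partition each half into at most $g$ \emph{groups} of size
at most $k$. Each vertex $v\in U_i$ makes one \emph{request} to each group
$Q\subseteq U_{i+1}$, with indices modulo $4$. The request stands for the edges
between $v$ and $Q$. Thus each vertex makes at most $g$ requests, and each edge
belongs to exactly one request.

For each group $Q$, classify the vertices $v$ that make a request to $Q$ by the set
$N(v)\cap Q$. Divide each class into as few \emph{batches} of size at most $b$ as
possible. The group has at most $n/b+2^k\le2n/b$ batches.

\emph{Random layers.} Initially all requests are pending. We repeat the following
round, with fresh randomness each time. Every group independently either selects
one of its batches or stays \emph{idle}, and each batch is selected with probability
$\alpha$. A group is therefore idle with probability at least $1-1/\lambda$. Suppose
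that the group containing $v$ is idle, and that $v$ lies in the selected batch of
some group to which it has a pending request. Then $v$ chooses one such group, and
its request to that group is \emph{served}.

The vertices served by a group $Q$ in one round have the same neighbors in $Q$.
Together with these neighbors they form a biclique on at most $b+k$ vertices (we
omit it if a side is empty). Served vertices lie in idle groups and are served only
once per round, while the other sides of the bicliques lie in distinct groups that
are not idle. So the bicliques of one round form a layer, which covers the edges of
all requests served in that round.

Fix a vertex $v$, and let $\pi\ge1-1/\lambda$ be the probability that its group is
idle. Given any history after which $v$ has $j\ge1$ pending requests, one of them is
served in the next round with probability $p_j=\pi(1-(1-\alpha)^j)$. Since
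$1/(1-e^{-y})\le1+1/y$ for $y>0$, we have
\[
  \frac1{p_j}\le\frac1{1-1/\lambda}\Bigl(1+\frac1{\alpha j}\Bigr).
\]
Let $j_0=\lceil n/\log^5n\rceil$, and let $\tau_v$ be the number of rounds until $v$
has at most $j_0$ pending requests. Then $\tau_v$ is a sum of independent geometric
variables with parameters $p_j$, for distinct $j$ with $j_0<j\le g$. We have
$1/\alpha\le2n/(\lambda^2\log n)$ and $\ln(g/j_0)=O(\lambda)$. Hence
\[
  \mathbb E\,\tau_v\le\mu:=\frac{g+\alpha^{-1}\ln(g/j_0)}{1-1/\lambda}
   =(1+O(1/\lambda))\frac{n}{2\log n},
  \qquad
  \operatorname{Var}\tau_v\le\frac{g}{p_{j_0}^2}=O(n\log^7n).
\]
Run $R=\lceil\mu+n/\log^2n\rceil$ rounds. By Chebyshev's inequality,
$\Pr[\tau_v>R]=O((\log^{11}n)/n)$. The expected number of uncovered edges is thus at
most
\[
  \sum_v\bigl(kj_0+n\Pr[\tau_v>R]\bigr)=O(n^2/\log^4n).
\]
Fix an outcome in which the graph $G'$ of uncovered edges has $f=O(n^2/\log^4n)$ edges.

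\emph{The remaining edges.} Orient each edge of $G'$ toward an end of larger degree
in $G'$, breaking ties arbitrarily. A vertex of out-degree $h$ has $h$ neighbors of
degree at least $h$, so $h\le\sqrt{2f}=O(n/\log^2n)$. Consider the edges oriented
toward $V_s$. Replace each vertex of $V_s$ by $b$ copies, and distribute its edges so
that each copy gets at most $\lceil n/b\rceil$ of them. By K\H{o}nig's theorem, the
resulting graph is a union of at most
\[
  \max\{\sqrt{2f},\lceil n/b\rceil\}=O\bigl(n/(\lambda^3\log n)\bigr)
\]
matchings. When the copies are identified again, each matching becomes a layer of
stars, of width at most $b+1$. The edges oriented toward $V_p$ are handled
symmetrically. Adding these layers to the $R$ random ones proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
By Lemmas~\ref{lem:layers} and~\ref{lem:cover},
\[
  \log r(G)\le(1+O(1/\lambda))\frac{n}{2\log n}\bigl(\log\log n+O(\log\lambda)\bigr)
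  =\frac{n}{2\log n}\bigl(\log\log n+O(\log\lambda)\bigr).\qedhere
\]
\end{proof}

\subsection{Almost all graphs have readability at least
$2^{(1/2-o(1))n\log\log n/\log n}$}

Let $d=\lceil2\log n\rceil$, and let $M$ be the largest power of two not exceeding
$(\log n)/\lambda^{13}$. Thus $\log M=\log\log n-O(\log\lambda)$. The counting
argument of~\cite{CMMR16} enumerates labelings. We enumerate approximate descriptions
of their overlaps instead, one for each range of lengths $[L,ML)$. The point of the
next lemma is that the number of descriptions does not depend on $L$.

\begin{lemma}\label{lem:range}
There is a set $\cF\subseteq\bigraphs$ with $\log|\cF|\le(2+O(1/\lambda))\,n\log n$
that has the following property. Let $G\in\bigraphs$ be $K_{d,d}$-free, let $\ell$ be
an overlap labeling of $G$, and let $L$ be a positive integer. Then some $F\in\cF$ is
a subgraph of $G$ and contains all but $O((n\log n)/\lambda^2)$ of the edges $e$ with
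$L\le\ov_\ell(e)<ML$.
\end{lemma}
\begin{proof}
Call an edge $e$ \emph{relevant} if $L\le\ov_\ell(e)<ML$. In all labels, replace each
character $a$ by the ten characters $(a,1)\cdots(a,10)$. An overlap string of two new
labels starts with index $1$ and ends with index $10$. So we obtain an overlap
labeling $\ell'$ of $G$ in which all overlap lengths are multiplied by ten. Put
$q=2L$, and let $X$ and $Y$ be the families of strings
\[
  x_u=\suf_{5qM}(\ell'(u))\quad(u\in V_s),\qquad
  y_v=\pre_{5qM}(\ell'(v))\quad(v\in V_p).
\]
Apply Lemma~\ref{lem:markers} to $X\cup Y$. The resulting markers occur at most
$\kappa=60nM$ times in these strings.

If $(u,v)$ is relevant, then the shortest overlap string of $(\ell'(u),\ell'(v))$ has
length in $[5q,5qM)$. Being shortest, it has no period smaller than its length. It is
therefore marked, and $x_u\to y_v$. Conversely, if $x_u\to y_v$, then $(u,v)$ is an
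edge, and $\ell'(u)$ overlaps $\ell'(v)$ by a length in $[4q,8qM)$. By
Lemma~\ref{lem:dyadic}, the number of such pairs is at most
$P=2nd(\log M+1)=O(\lambda n\log n)$.

Apply Lemma~\ref{lem:blocks} to $X$ and $Y$ with
\[
  t=\lambda^2,\qquad T=\lambda^9,\qquad\theta=\lambda^3\log n,\qquad
  \sigma=(\log n)/\lambda^4 .
\]
Identifying strings with their vertices, we get blocks $B\subseteq V_p$ and strings
$y_B$. The number of blocks is at most
\[
  m=\Bigl\lceil\frac P\theta+n\Bigl(\frac{\theta}{\sigma T}+\frac1T+\frac1t\Bigr)
    \Bigr\rceil=O(n/\lambda^2).
\]
The strings $y_B$ are prefixes of different members of $Y$, so they contain at most
$\kappa$ occurrences of markers. By (i) and the disjointness of the blocks, at most
$P$ pairs $(u,B)$ satisfy $x_u\to y_B$. We may therefore apply the mirror version of
Lemma~\ref{lem:blocks}, with the same parameters, to $X$ and the family of all $y_B$.
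This gives at most $m$ blocks $A\subseteq V_s$ and strings $x_A$.

Let $F$ have as its edge set the union of the sets $A\times B$ with $x_A\to y_B$.
Applying (i) twice shows that $F$ is a subgraph of $G$. In the first application,
(ii) excludes at most $\kappa T+\sigma n$ pairs $(u,v)$. In the second, it excludes at
most $\kappa T+\sigma n$ pairs $(u,B)$, each of which stands for at most $t$ pairs
$(u,v)$. So the number of relevant edges missing from $F$ is at most
\[
  (1+t)(\kappa T+\sigma n)\le(1+\lambda^2)\,\frac{61\,n\log n}{\lambda^4}
  =O\Bigl(\frac{n\log n}{\lambda^2}\Bigr).
\]

Let $\cF$ consist of all graphs $F$ obtained in this way. By adding empty blocks,
represented by empty strings, we may assume that each side has exactly $m$ blocks.
Then $F$ is determined by the block (if any) of each vertex, together with the set of
pairs of block indices for which $x_A\to y_B$. There are at most
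$(m+1)^{2n}\le n^{2n}$ possibilities for the former. By Lemma~\ref{lem:count}, in
which now $W=O(n/\lambda)$, there are at most $2^{O((n\log n)/\lambda)}$ possibilities
for the latter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
A uniformly random member of $\bigraphs$ contains $K_{d,d}$ with probability at most
$\binom nd^22^{-d^2}\le1/(d!)^2$. So almost all members are $K_{d,d}$-free.

Let $S\le n/(2\log n)$ be a positive integer, and let $G\in\bigraphs$ be
$K_{d,d}$-free with $r(G)<M^S$. Apply Lemma~\ref{lem:range} to a shortest overlap
labeling of $G$, with $L=1,M,\dots,M^{S-1}$. It shows that $G$ is the union of $S$
members of $\cF$ and a set of at most $\varepsilon n^2$ further edges, where
$\varepsilon=\Theta(1/\lambda^2)$. The number of such edge sets is at most
$(e/\varepsilon)^{\varepsilon n^2}=2^{O(n^2/\lambda)}$. Hence, for an absolute
constant $c_0>0$, the number of such graphs $G$ is at most
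\[
  2^{\,2Sn\log n+c_0n^2/\lambda}.
\]
For $S=\bigl\lfloor\bigl(1-\frac{c_0+1}{\lambda}\bigr)\frac{n}{2\log n}\bigr\rfloor$,
this is at most $2^{n^2-n^2/\lambda}=o(2^{n^2})$. Thus almost all $G\in\bigraphs$
satisfy
\[
  \log r(G)\ge S\log M\ge\frac{n}{2\log n}\bigl(\log\log n-O(\log\lambda)\bigr).
  \qedhere
\]
\end{proof}

\subsection{Hadamard graphs}

Let $n=2^k$. Each part of the Hadamard graph $H_k$ of~\cite{CMMR16} is a copy of
$\F_2^k\setminus\{0\}$, and $u\in V_s$ is adjacent to $v\in V_p$ when $u\cdot v=1$.
This graph is $(n/2)$-regular and has $2(n-1)$ vertices. The bound proved
in~\cite{CMMR16} is $r(H_k)\ge n/4+1$. We show that $r(H_k)$ is superpolynomial, but
far below $2^{\Omega(n)}$.

\begin{theorem}\label{thm:hadamard}
$2^{\sqrt n/4-1}\le r(H_k)\le2^{O(\sqrt n\log n)}$.
\end{theorem}

The upper bound uses an algebraic cover, which we construct in the Appendix.

\begin{lemma}\label{lem:hadamard}
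The edges of $H_k$ can be covered by $O(\sqrt n)$ layers.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
Every layer has width at most $2n$, so Lemmas~\ref{lem:layers}
and~\ref{lem:hadamard} give the upper bound. For the lower bound, let $A$ and $B$ be
the sides of a biclique, and let $U$ be the span of the differences of vectors in
$A$. Then $A$ lies in a coset of $U$ and $B\subseteq U^\perp$, so $|A||B|\le n$.
Hence $H_k$ is $K_{d,d}$-free for $d=\lfloor\sqrt n\rfloor+1$. The lengths from $1$
to $r(H_k)$ are covered by at most $\log r(H_k)+1$ ranges $[L,2L)$, so
Lemma~\ref{lem:dyadic} yields
\[
  (n-1)n/2\le(\log r(H_k)+1)\cdot\sqrt n\cdot2(n-1).\qedhere
\]
\end{proof}

\section{Conclusion}

We have determined the logarithm of the maximum readability asymptotically, and
shown that a typical graph attains it. The lower bound is proved by counting, while
our explicit examples (Hadamard graphs and incidence graphs of projective planes)
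have readability only $2^{n^{1/2+o(1)}}$. It would be interesting to find explicit
graphs with readability $2^{n^{1-o(1)}}$. We also do not know whether the factor
$\log n$ in Theorem~\ref{thm:hadamard} is necessary.

It was noted in~\cite{CJK18} that the decision version of readability is not known
to be in NP. Our lower bounds show that a shortest labeling, written out in full,
need not have polynomial size. Does it always have a compressed description of
polynomial size that can be checked efficiently?

\appendix
\section{Appendix: deferred proofs}

\subsection{Marked overlaps}

\begin{proof}[Proof of Lemma~\ref{lem:markers}]
Call a string \emph{periodic} if it has a period at most $q$. We first note:
\begin{quote}
$(*)$ If two periodic substrings of a string share at least $2q$ positions, then
their union is periodic.
\end{quote}
Indeed, let $p,p'\le q$ be their periods. By the theorem of Fine and Wilf, the shared
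part has period $\gcd(p,p')$. It contains a full period of each substring, so both
substrings, and then also their union, have period $\gcd(p,p')$.

The \emph{windows} of a string are its substrings of length $3q$, listed from left to
right. Two consecutive windows form a \emph{switch} if exactly one of them is
periodic. Choose a uniformly random linear order on $\Sigma^{3q}$. A string of length
$4q$, with windows $w_0,\dots,w_q$, is declared a marker if
\begin{enumerate}[(1)]
\item $(w_0,w_1)$ or $(w_{q-1},w_q)$ is a switch, or
\item none of its windows is periodic, and the smallest one is $w_0$ or $w_q$.
\end{enumerate}
Every marker has a window that is not periodic, which gives (a).

For (b), let $z$ be a string of length at least $5q$ that is not periodic. It has at
least $2q+1$ windows. By repeated use of $(*)$, they are not all periodic. If some
window is periodic, then $z$ has a switch. This switch is the first or the last pair
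among some $q+1$ consecutive windows, which span a marker of type~(1). If no window is
periodic, take a smallest window of $z$. It is preceded or followed by at least $q$
windows, so it is the last or the first window of a marker of type~(2).

For (c), consider a member of $Z$ of length $h\ge4q$. By $(*)$, the periodic windows
among any $q+1$ consecutive windows are themselves consecutive. So any $q$ successive
pairs of consecutive windows include at most two switches, and there are at most
$2\lceil(h-3q)/q\rceil\le2h/q$ switches in all. Each accounts for at most two
occurrences of markers of type~(1). Next, if a string of length $4q$ has no periodic
window, then its windows are distinct, because $w_i=w_j$ with $i<j$ would give $w_i$
the period $j-i$. Such a string is thus a marker with probability $2/(q+1)$. Summing
over $Z$, the expected number of occurrences of markers is at most
$4\Lambda/q+2\Lambda/q$. Hence some order satisfies~(c).
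\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $q$, the markers and the strings. Throughout the proof, ``marked'' and $\to$ refer
to these markers.

We claim that a shortest marked overlap string $z$ of a pair has no period
$p\le|z|/6$. A period $p\le q$ is impossible, since $z$ contains a marker. Suppose that
$q<p\le|z|/6$. The first marker in $z$ starts within the first $p$ positions, so it
ends by position $p+4q\le|z|-p$. Then $\pre_{|z|-p}(z)$ is a shorter marked overlap
string, a contradiction.

For each of the $\log M+1$ values $h\in\{q/2,q,2q,\dots,qM/2\}$, apply
Lemma~\ref{lem:markers}, with $h$ in place of $q$, to the $2m$ strings
$\suf_{12h}(x_i)$ and $\pre_{12h}(y_j)$. We obtain an auxiliary set $\cM_h$ whose
members occur at most $6\cdot24mh/h=144m$ times in these strings. For each occurrence,
factor the corresponding $x_i$ or $y_j$ into two parts, the second of which starts at
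that occurrence. Call these factorizations \emph{cuts}. There are at most $W$ cuts.

Let $e_j$ be the length of the shortest marked prefix of $y_j$, or $\infty$ if there
is none. We show that $x_i\to y_j$ if and only if there are cuts $x_i=ab$ and
$y_j=a'b'$ such that
\begin{equation}\label{eq:cuts}
  a'\text{ is a suffix of }a,\qquad b\text{ is a prefix of }b',\qquad
  |b|\ge e_j-|a'| .
\end{equation}
If \eqref{eq:cuts} holds, then $a'b$ is a marked overlap string. Conversely, let $z$
be the shortest marked overlap string of $(x_i,y_j)$. As $4q\le|z|\le5qM$, one of our
values $h$ satisfies $6h\le|z|<12h$. By the claim, $z$ has no period at most $h$, so it
contains a member of $\cM_h$. This occurrence lies both in $\suf_{12h}(x_i)$ and in
$\pre_{12h}(y_j)$. It gives cuts $x_i=ab$ and $y_j=a'b'$ with $z=a'b$, and these
satisfy~\eqref{eq:cuts}.

It remains to encode the conditions in~\eqref{eq:cuts}. Sort the distinct second parts
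of all cuts lexicographically. Those that have a given second part as a prefix form an
interval, which starts at that part. For each cut, record the two ends of the interval
belonging to its second part. These numbers decide the second condition. Two more
numbers per cut, defined in the same way from the reversed first parts, decide the
first condition. For the third, sort together the values $|b|$ from the cuts of the
$x_i$ and the values $e_j-|a'|$ from the cuts of the $y_j$, and record each rank, with
equal values getting equal ranks. Finally, record to which of the $2m$ strings each cut
belongs. The set $\{(i,j)\mid x_i\to y_j\}$ is thus determined by a list of at most $W$
elements of $[W]^6$, and there are at most $(W+1)^{6W}$ such lists.
\end{proof}

\subsection{Hadamard graphs}

\begin{proof}[Proof of Lemma~\ref{lem:hadamard}]
Let $J_i$ be the bipartite graph on two copies of $\F_2^i$ in which $u$ and $v$ are
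adjacent when $u\cdot v=0$. We first cover $J_i$ by $3\cdot2^{\lceil i/2\rceil}$
layers. Since $J_i$ is an induced subgraph of $J_{i+1}$, we may assume that $i$ is even.

Put $h=2^{i/2}$, and let $\Tr:\F_h\to\F_2$ be the trace. Every $y\in\F_h$ has a unique
square root, and the elements of trace zero are exactly those of the form
$\zeta+\zeta^2$. The $\F_2$-bilinear form $\Tr(xy'+x'y)$ in $(x,x'),(y,y')\in\F_h^2$ is
nondegenerate. Choosing dual bases on the two sides, we may therefore identify both
parts of $J_i$ with $\F_h^2$ so that adjacency means $\Tr(xy'+x'y)=0$. For
$a,b\in\F_h$, define
\[
  A_{a,b}=\{(x,\,ax+b^2x^2)\mid x\ne0\},\qquad
  B_{a,b}=\{(y,\,ay+b\sqrt y)\mid y\ne0\}.
\]
For $(x,x')\in A_{a,b}$ and $(y,y')\in B_{a,b}$, we have $xy'+x'y=\zeta+\zeta^2$ with
$\zeta=bx\sqrt y$. So $A_{a,b}$ and $B_{a,b}$ are the sides of a biclique. For fixed
$b$, these bicliques are vertex-disjoint and form a layer.

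Now take an edge with $x\neq0$ and $y\ne0$, and write $xy'+x'y=\zeta+\zeta^2$. Put
$b=\zeta/(x\sqrt y)$, and define $a$ by $x'=ax+b^2x^2$. Then $x'y=axy+\zeta^2$, so
$xy'=axy+\zeta$, that is, $y'=ay+b\sqrt y$. Hence our $h$ layers cover this edge. Every
other edge meets one of the $2h$ vertices with first coordinate zero. Taking the star
at each of these vertices as a layer, we obtain $3h$ layers in total.

To cover $H_k$, let $V_i$, for $i\in[k]$, be the set of $v\in V_p$ whose last nonzero
coordinate is the $i$th. Let $e_i$ be the last unit vector of $\F_2^i$. For $u\in V_s$
and $v\in V_i$,
\[
  u\cdot v=1\quad\Longleftrightarrow\quad(u[1..i]+e_i)\cdot v[1..i]=0 .
\]
So the preimage of a layer of $J_i$ under the maps $u\mapsto u[1..i]+e_i$ on $V_s$ and
$v\mapsto v[1..i]$ on $V_i$ is a layer of $H_k$, once pairs with an empty side are
omitted. These preimages cover all edges that meet $V_i$. The total number of layers is
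at most $\sum_{i=1}^k3\cdot2^{\lceil i/2\rceil}=O(\sqrt n)$.
\end{proof}

\end{document}
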